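\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Algebraic pairs of isometries of finite multiplicity}
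\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two commuting pairs of pure isometries of finite multiplicity are nearly unitarily equivalent if and only if they have the same characteristic polynomial. This settles two questions of Agler, Knese and McCarthy and one of Timko. For bundle shifts we also bound the codimension that is needed. The bound is optimal when the rank is a prime power, and asymptotically optimal in general.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A pure isometry is determined by its multiplicity, the dimension of its cokernel. Commuting pairs of pure isometries come in continuous families, even when the multiplicities and the joint spectrum are fixed. We shall show that, for finite multiplicity, these extra parameters disappear if one is allowed to discard finitely many dimensions.

We use the terminology of Agler, Knese and McCarthy \cite{akm}. An {\em isopair} $V=(V_1,V_2)$ is a pair of commuting isometries. It is {\em pure}, or of {\em finite multiplicity}, if both isometries are, and {\em algebraic} if a non-zero polynomial annihilates it. Write $V\preceq V'$ if $V$ is unitarily equivalent to the restriction of $V'$ to an invariant subspace of finite codimension. The two pairs are {\em nearly unitarily equivalent} if $V\preceq V'$ and $V'\preceq V$. A pair is {\em essentially $k$-cyclic} if $k$ is the least number of vectors that generate an invariant subspace of finite codimension.

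A pure isopair $V$ of finite multiplicity has a model $(M_z,M_\Phi)$ on $H^2\otimes\C^m$, where $\Phi$ is a rational inner matrix function, unique up to unitary conjugation. In particular $V$ is algebraic. Its {\em characteristic polynomial}, defined up to a constant factor, is the numerator in lowest terms of $\det(wI-\Phi(z))$:
\[
c_V=q_1^{k_1}\cdots q_N^{k_N}.
\]
The distinct irreducible factors $q_j$ are {\em inner toral}, meaning that their zero sets $Z_{q_j}$ lie in $\D^2\cup\T^2\cup(\C\setminus\overline\D)^2$, and $q=q_1\cdots q_N$ is the minimal polynomial of $V$ \cite[Section 1]{akm}.

The main theorem of \cite{akm} says that essentially $1$-cyclic pure algebraic isopairs are classified, up to near unitary equivalence, by their minimal polynomials. Its authors asked whether the same holds for essentially $k$-cyclic pairs, and whether every such pair is nearly equivalent to a direct sum of $k$ cyclic ones. Wijesooriya \cite{wij} introduced the rank $(k_1,\dots,k_N)$ and showed that the number of generators needed is $\max k_j$. Timko \cite{tim} obtained a complete classification for the coarser relation in which similarities replace unitaries. He recorded as open the question whether the two relations coincide, and proved that they do in a special case. We prove:

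\medskip
\noindent{\bf Theorem~\ref{main}.} {\em Two pure isopairs of finite multiplicity are nearly unitarily equivalent if and only if they have the same characteristic polynomial.}
\medskip

It follows that the second question of \cite{akm} has a positive answer, and that the first has a positive answer exactly when $k=1$ or $q$ is irreducible (Corollary~\ref{questions}). The proof applies to $n$-tuples, and answers Timko's question (Remark~\ref{tuples}).

How many dimensions must be discarded? An irreducible $q$ determines a bordered Riemann surface $S$. The basic isopairs with minimal polynomial $q$ are the bundle shifts, in the sense of Abrahamse and Douglas \cite{ad}, of flat unitary bundles over $S$. If $Z_q\cap\D^2$ is non-singular, there are no others of finite multiplicity. The least codimension with which the shift of $E$ embeds in the shift of $F$ is the least degree $\delta(E,F)$ of an inner bundle map from $E$ to $F$.

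\medskip
\noindent{\bf Theorem~\ref{bound}.} {\em Let $S$ have genus $g$ and $r$ boundary components, and let $E,F$ be flat unitary bundles of rank $k$ on $S$. Then
\[
\delta(E,F)\le k(g+r-1)
\]
if $k$ is a prime power, or if one of $E,F$ is a direct sum of flat line bundles, or if $g=0$. In all cases,
\[
\delta(E,F)\le\min\{k(2g+r-1),\ k^*(g+r-1)\},
\]
where $k^*$ is the least prime power that is at least $k$.}
\medskip

The number $k(g+r-1)$ cannot be lowered for any $k$, $g$ and $r$, even with $F$ trivial (Theorem~\ref{sharp}). As $k^*/k\to1$, the general bound is asymptotically optimal. We have not been able to replace $k^*$ by $k$ in every case; see Section~\ref{secq}.

The bound $k(2g+r-1)$ is all that the classification needs. It comes from a matrix form of the extremal problem of Ahlfors \cite{ahl}; problems of this kind for flat bundles go back to Widom \cite{wid}. The passage from $2g$ to $g$ is topological. In rank one it is essentially the argument by which Gabard \cite{gab} improved Ahlfors' bound for the degree of a circle map; Coppens \cite{cop} showed that Gabard's bound is attained. Prime powers enter through the cohomology of $PU(k)$. The same mechanism makes the Floer cohomology of $PU(k)\subset\C P^{k^2-1}$ non-zero for prime powers \cite{iri,el,smi}. Our dimension count is modeled on that theory, but uses none of its results.

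\section{Bundle shifts}

By a {\em surface} $S$ we mean the interior of a compact connected Riemann surface $\overline S$ with non-empty boundary. We regard it as a subset of its double. A {\em flat bundle} is always flat unitary, and $\one^k$ is the trivial one of rank $k$. A flat bundle extends to a neighborhood of $\overline S$, on which it is holomorphically trivial. Fix a harmonic measure $\omega$ on $\partial S$, and let $H^2(E)\subset L^2(\omega;E)$ be the Hardy space of holomorphic sections of $E$.

\begin{definition}
Let $E,F$ be flat bundles of the same rank. An {\em inner map} $\Theta:E\to F$ is a bundle map that is holomorphic on $S$, continuous on $\overline S$, and unitary on $\partial S$. Its {\em degree} is the number of zeros of $\det\Theta$. We write $\delta(E,F)$ for the least degree of an inner map from $E$ to $F$.
\end{definition}

An inner map is contractive, and continues across $\partial S$ by reflection. Multiplication by $\Theta$ is an isometry of $H^2(E)$ onto a subspace of $H^2(F)$ of codimension $\deg\Theta$.

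Let $s$ be a positively oriented parameter on $\partial S$, and differentiate in flat frames. For a constant vector $v$, the function $|\Theta v|^2$ is largest on $\partial S$. So the Cauchy--Riemann equations and the argument principle give
\begin{equation}\label{flux}
\Lambda_\Theta:=-i\Theta^*\partial_s\Theta\ \ge\ 0,\qquad
\deg\Theta=\frac1{2\pi}\int_{\partial S}\tr\Lambda_\Theta\,ds .
\end{equation}

\begin{lemma}\label{reflect}
Let $\Theta$ be a bounded holomorphic matrix function on the upper half-disk, unitary a.e.\ on the diameter. Suppose $f\Theta^{-1}$ is of class $H^1$ near $0$, for some $f\not\equiv0$ holomorphic in a full neighborhood of $0$. Then $\Theta$ continues holomorphically to a neighborhood of $0$.
\end{lemma}

\bp The functions $\overline{f(\bar z)}\,\Theta(z)$ above the axis and $(f\Theta^{-1})(\bar z)^*$ below it are locally of class $H^1$ and have the same boundary values. By Morera's theorem, $\Theta$ continues meromorphically. Being unitary on the diameter, it has no pole there. \ep

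We shall use the following case of a theorem of Donaldson \cite{don}.

\begin{theorem}\label{donaldson}
Let $\cE$ be a holomorphic vector bundle on a neighborhood of $\overline S$. Every smooth Hermitian metric on $\cE|_{\partial S}$ extends uniquely to a flat Hermitian metric on $\cE|_{\overline S}$, smooth up to the boundary.
\end{theorem}

Let $q$ be irreducible and inner toral. Let $X$ be the compact Riemann surface of $q$, with coordinate functions $h=(h_1,h_2)$, and put $S=\{|h_1|<1\}$. The map $(z,w)\mapsto(1/\bar z,1/\bar w)$ fixes the infinite set $Z_q\cap\T^2$. So it induces an antiholomorphic involution of $X$, whose fixed set is $\{|h_1|=1\}$. This set is therefore a union of disjoint analytic circles, on which $h_1$ is unbranched. Moreover $S$ is connected, since it is homeomorphic to the interior of the quotient of $X$ by the involution. Thus $S$ is a surface, and $h_1,h_2$ are non-constant inner functions on it.

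For a flat bundle $E$ on $S$, the {\em bundle shift} $W(E)$ is the pure isopair $(M_{h_1},M_{h_2})$ on $H^2(E)$.

\begin{lemma}\label{intertwine}
Let $E,F$ have the same rank. The isometries from $H^2(E)$ to $H^2(F)$ that intertwine $W(E)$ with $W(F)$ and have range of finite codimension are exactly the multiplications by inner maps.
\end{lemma}

\bp Let $U$ be such an isometry. By Runge's theorem, $\bigcup_n h_1^{-n}H^2(E)$ is dense in $L^2(\omega;E)$. So $U$ extends to an isometry of the $L^2$ spaces that commutes with multiplication by $h_1,h_2$, and hence by $\bar h_1,\bar h_2$. As $h$ is one-to-one off a finite set, these functions generate $L^\infty(\omega)$. Thus $U$ is multiplication by a map $\Theta$ that is unitary a.e.

Applying $U$ to a holomorphic frame shows that $\Theta$ is bounded and holomorphic. Let $p$ be a non-zero polynomial that annihilates $M_{h_1}$ on $H^2(F)/\Theta H^2(E)$. Then $p(h_1)\Theta^{-1}$ is of class $H^2$, and Lemma~\ref{reflect} shows that $\Theta$ is inner. The converse was noted above. \ep

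\begin{prop}\label{model}
Let $V$ be a pure isopair of finite multiplicity with $c_V=\prod q_j^{k_j}$, and let $S_j$ be the surface of $q_j$. There are flat bundles $E_j$ of rank $k_j$ on $S_j$ such that $V$ is nearly unitarily equivalent to $\bigoplus W(E_j)$. If $Z_q\cap\D^2$ is non-singular, where $q=\prod q_j$, the equivalence can be made unitary.
\end{prop}

\bp Take $V=(M_z,M_\Phi)$ on $\mathcal H=H^2\otimes\C^m$, and let $S$ be the disjoint union of the $S_j$. For all but finitely many $\zeta$, the polynomial $q(\zeta,\cdot)$ has simple roots and annihilates $\Phi(\zeta)$. Then $\Phi(\zeta)$ is diagonalizable, and its distinct eigenvalues are the numbers $h_2(x)$ with $h_1(x)=\zeta$.

Let $P(x)$ be the spectral projection of $\Phi(h_1(x))$ for the eigenvalue $h_2(x)$. By Lagrange's interpolation formula, $P$ is meromorphic. Its ranges extend over the exceptional points to form a holomorphic subbundle $\cE$ of the trivial bundle, of rank $k_j$ on $S_j$. On $\partial S$ the matrix $\Phi\circ h_1$ is unitary, so $P$ is an orthogonal projection and has no poles there.

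Put $d\sigma=|dh_1|/2\pi$ on $\partial S$, and give $H^2(\cE)$ the norm of $L^2(\sigma;\C^m)$. For $\zeta\in\T$, the projections $P(x)$ with $h_1(x)=\zeta$ are mutually orthogonal and add up to $I$. Hence
\[
Jf=P\cdot(f\circ h_1)
\]
defines an isometry of $\mathcal H$ into $L^2(\sigma;\cE)$, which intertwines $V$ with $M_h$.

Choose a finite Blaschke product $b$ such that $\beta P$ is holomorphic on $\overline S$, where $\beta=b\circ h_1$. Then $\beta J\mathcal H\subset H^2(\cE)$. Conversely, if $u\in H^2(\cE)$, then $f(\zeta)=\sum_{h_1(x)=\zeta}u(x)$ belongs to $\mathcal H$, and $Jf=u$. Therefore
\[
H^2(\cE)\ \subset\ J\mathcal H\ \subset\ \beta^{-1}H^2(\cE).
\]
Both inclusions have finite codimension, and multiplication by $\beta$ is an isometry commuting with $M_h$. So $V$ is nearly unitarily equivalent to $M_h$ on $H^2(\cE)$. Theorem~\ref{donaldson}, applied to the boundary metric $(d\sigma/d\omega)|\cdot|^2$, identifies this pair with a direct sum of bundle shifts.

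In the non-singular case, $h$ is an injective immersion on $S$, so polynomials in $h$ realize arbitrary finite jets at the zeros of $\beta$. Hence $J\mathcal H/H^2(\cE)$ is a module over the holomorphic functions on $\overline S$. This means that $J\mathcal H=H^2(\cE')$ for a bundle $\cE'$ whose sheaf of sections lies between those of $\cE$ and $\beta^{-1}\cE$. Apply Theorem~\ref{donaldson} to $\cE'$. \ep

\section{An extremal problem}

\begin{theorem}\label{extremal}
If $E,F$ are flat bundles of rank $k$ on a surface of genus $g$ with $r$ boundary components, then $\delta(E,F)\le k(2g+r-1)$.
\end{theorem}

The idea is to maximize a linear functional whose dual extremal is forced to be invertible almost everywhere.

\medskip
\bp Fix $x_0\in S$ and an {\em invertible} linear map $R:F_{x_0}\to E_{x_0}$. Let $\mathcal A$ be the space of holomorphic maps $E\to F$ that are continuous on $\overline S$, normed by the supremum of the operator norm. Put
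\[
\lambda(\Theta)=\tr(\Theta(x_0)R).
\]

Choose a $\Hom(F,E)$-valued meromorphic differential $\eta_0$ near $\overline S$ whose only pole is a simple one at $x_0$, with residue $R$. Then $\lambda(\Theta)=\frac1{2\pi i}\int_{\partial S}\tr(\Theta\eta_0)$. By the Hahn--Banach theorem, $\lambda$ is also represented by a measure on $\partial S$ of norm $\|\lambda\|$. The F. and M. Riesz theorem for bordered surfaces \cite{roy} says that a measure annihilating the holomorphic functions continuous on $\overline S$ is the boundary value of an $H^1$ differential. Apply it entrywise, in holomorphic frames, to the difference of the two representing measures. We obtain a differential $\eta$, differing from $\eta_0$ by an $H^1$ differential, such that
\[
\eta=ib\,ds\ \text{ on }\partial S,\qquad \frac1{2\pi}\int_{\partial S}\|b\|_1\,ds=\|\lambda\|,
\]
where $\|\cdot\|_1$ is the trace norm.

By Montel's theorem there is a holomorphic $\Theta$ with $\|\Theta\|\le1$ and $\lambda(\Theta)=\|\lambda\|$. Cauchy's formula still applies to $\Theta\eta$, so $\tr(\Theta b)=\|b\|_1$ a.e. As $R$ is invertible, $\det\eta\not\equiv0$, and so $b$ is invertible a.e. Write $b=u|b|$ with $u$ unitary. Then $\tr(\Theta u|b|)=\tr|b|$ forces $\Theta u=I$. Thus $\Theta$ is unitary a.e., and $\Theta b=|b|$.

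The differential $\psi=-i\Theta\eta$ is of class $H^1$ near $\partial S$ and Hermitian along it, so it continues by reflection. Since $\Theta^{-1}=-i\eta\psi^{-1}$, Lemma~\ref{reflect} applies with $f=\det\psi$. Hence $\Theta$ is inner.

Finally, $\det\psi$ is a $k$-differential that is real on $\partial S$. It extends to the double, which has genus $\ell=2g+r-1$, as a non-zero holomorphic section of $K^k(kx_0+kx_0')$. Here $K$ is the canonical bundle and $x_0'$ is the reflection of $x_0$. This section has $2k\ell$ zeros, placed symmetrically, so at most $k\ell$ of them lie in $S$. They include the zeros of $\det\Theta$, because $\det\eta$ has no pole other than one of order $k$ at $x_0$. \ep

\section{Near unitary equivalence}

\begin{theorem}\label{main}
Two pure isopairs of finite multiplicity are nearly unitarily equivalent if and only if they have the same characteristic polynomial.
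\end{theorem}

\bp A finite codimensional invariant subspace for $(M_z,M_\Phi)$ has the form $\Psi(H^2\otimes\C^m)$, with $\Psi$ square, rational and inner. The restriction to it is modeled by $\Psi^{-1}\Phi\Psi$, which has the same characteristic polynomial as $\Phi$. This proves necessity.

Suppose $c_V=c_{V'}$. By Proposition~\ref{model}, $V$ and $V'$ are nearly unitarily equivalent to $\bigoplus W(E_j)$ and $\bigoplus W(E_j')$, where $E_j$ and $E_j'$ have the same rank on the same surface. Theorem~\ref{extremal} gives inner maps between $E_j$ and $E_j'$ in both directions. The result follows, since $\preceq$ is transitive and respects finite direct sums. \ep

\begin{cor}\label{questions}
Every essentially $k$-cyclic pure algebraic isopair is nearly unitarily equivalent to a direct sum of $k$ cyclic ones. If an inner toral square-free polynomial $q$ has $N$ irreducible factors, then the essentially $k$-cyclic pure isopairs with minimal polynomial $q$ form exactly $k^N-(k-1)^N$ classes under near unitary equivalence.
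\end{cor}

\bp Suppose $k$ vectors generate an invariant subspace $\cK$ of finite codimension for a pure isopair $V$ with minimal polynomial $q$. The non-zero polynomial $q(0,\cdot)$ annihilates $V_2$ on $\cK/V_1\cK$, so this quotient is finite dimensional. Thus $V_1$ has finite multiplicity, and likewise $V_2$.

The pair $V|_{\cK}$ has characteristic polynomial $c_V=\prod q_j^{k_j}$. Its model shows that, for a generic point $(z,w)$ of $Z_{q_j}\cap\D^2$, the joint eigenspace of its adjoint at $(\bar z,\bar w)$ has dimension $k_j$. No non-zero joint eigenvector is orthogonal to all the generators. Hence $k_j\le k$.

For non-empty $A\subset\{1,\dots,N\}$, take the direct sum over $j\in A$ of the pairs $M_h$ on $H^2(S_j)$. Let $C_A$ be its restriction to the cyclic subspace generated by $(1,\dots,1)$. The minimal polynomial of $C_A$ is $\prod_{j\in A}q_j$, and by what we just proved this is also its characteristic polynomial.

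Put $\kappa=\max k_j$ and $A_i=\{j:k_j\ge i\}$. By Theorem~\ref{main}, $V$ is nearly unitarily equivalent to $C_{A_1}\oplus\dots\oplus C_{A_\kappa}$. So $V$ is essentially $\kappa$-cyclic, as was shown in \cite{wij}, and the first assertion follows. These direct sums also realize every vector $(k_1,\dots,k_N)$ of positive integers, and $k^N-(k-1)^N$ such vectors have maximum $k$. \ep

\begin{remark}\label{tuples}\rm
An $n$-tuple of commuting pure isometries of finite multiplicity has a model $(M_z,M_{\Phi_2},\dots,M_{\Phi_n})$, with commuting rational inner $\Phi_i$. Replace $Z_q$ by the curve of joint eigenvalues of $(zI,\Phi_2(z),\dots,\Phi_n(z))$, and $P$ by the joint spectral projection, which is the product of the individual ones. The proofs of Proposition~\ref{model} and Theorem~\ref{main} are then unchanged. The complete invariant is the list of components of this curve, with their multiplicities. A similarity of $n$-tuples conjugates the $\Phi_i$ by an invertible analytic function, and so preserves this list. Hence tuples that are virtually similar in the sense of \cite{tim} are virtually (that is, nearly) unitarily equivalent.
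\end{remark}

\section{Counting inner maps}

The aim of this section is:

\begin{theorem}\label{onehole}
Let $S$ have genus $g$ and connected boundary, and let $E,F$ be flat bundles of rank $k$. If $k$ is a prime power, or $F$ is a direct sum of flat line bundles, then $\delta(E,F)\le kg$.
\end{theorem}

Here is the plan. When $F$ is trivial and the boundary circle is small, we show that the signed count of inner maps of degree $kg$, modulo $U(k)$, is $\pm1$. We then deform the surface and the bundle. Solutions could be lost when zeros of $\det\Theta$ escape to the boundary. We rule this out by imposing conditions of small codimension at distinct boundary points.

First we need a compactness lemma. Let $\Pi\subset\overline S$ be finite. Say that $(S_n,E_n,F_n)$ {\em converges to $(S,E,F)$ off $\Pi$} if each compact subset of $\overline S\setminus\Pi$ is, for large $n$, identified with a subset of $\overline S_n$, boundary points with boundary points, in such a way that the local holomorphic coordinates and flat unitary frames converge. We shall only vary a radius or a holonomy, shrink holes, or pinch bands.

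\begin{lemma}\label{compact}
In this situation, let $\Theta_n:E_n\to F_n$ be inner of degree at most $d$. After passing to a subsequence, the zeros of $\det\Theta_n$ accumulate on $\partial S\setminus\Pi$ at a finite set $\Delta$, and $\Theta_n$ converges with all derivatives, locally uniformly on $\overline S\setminus(\Pi\cup\Delta)$, to an inner map $\Theta:E\to F$. We have $\deg\Theta\le d$, and if $\Pi$ is empty then $\deg\Theta+|\Delta|\le d$.
\end{lemma}

\bp We may assume that each zero either converges in $\overline S\setminus\Pi$ or leaves every compact subset of it. By Montel's theorem we may assume that $\Theta_n\to\Theta$ on $S\setminus\Pi$. Being bounded, $\Theta$ is holomorphic on $S$.

Take a small half-disk about a point of $\partial S\setminus(\Pi\cup\Delta)$. There $u_n=-\log|\det\Theta_n|$ is non-negative and harmonic, and it vanishes on the diameter. Its inward normal derivative is $\tr\Lambda_{\Theta_n}$, whose integral is at most $2\pi d$ by (\ref{flux}). By the boundary Harnack inequality, the $u_n$ are uniformly bounded on a smaller half-disk. So are the $\Theta_n^{-1}$, and therefore the reflections of the $\Theta_n$. This gives convergence across the boundary, and $\Theta$ is unitary there. By Hurwitz's theorem, $\det\Theta$ has finitely many zeros.

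At one of the remaining boundary points, taken as $z=0$ in a half-disk, the Herglotz representation gives
\[
-\log|\det\Theta|=c\,\frac{\operatorname{Im}z}{|z|^2}+v,
\]
with $c\ge0$ and $v$ harmonic across the diameter. Fatou's lemma shows that the normal derivative is integrable, so $c=0$. Thus $\Theta^{-1}$ is bounded near this point, and Lemma~\ref{reflect} shows that $\Theta$ is inner. The first inequality follows from (\ref{flux}) and Fatou's lemma, and the second from Hurwitz's theorem. \ep

For the rest of the section $S$ has connected boundary. If $g=0$ all flat bundles are trivial, so assume $g\ge1$, and put $d=kg$. Attach a disk to $S$ to form a closed surface $\widehat S$, with a coordinate $z$ centered at a point $o$ such that $S=\widehat S\setminus\{|z|\le1\}$. For $0<\rho\le1$ put
\[
S_\rho=\widehat S\setminus\{|z|\le\rho\}.
\]
A generic line bundle of degree $g-1$ on $\widehat S$ has no non-zero sections, and every line bundle of degree $0$ is flat. So we can fix a flat line bundle $\chi$ on $\widehat S$ with $H^0\big(\chi^{-1}((g-1)o)\big)=0$.

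\begin{lemma}\label{gap}
For small $\varepsilon$, every inner map $\chi^{\oplus k}\to\one^k$ on $S_\varepsilon$ has degree at least $kg$. Consequently every inner map $\chi\to\one$ has degree at least $g$.
\end{lemma}

\bp In a flat frame near $o$, write $\Theta=\sum_{n\in\mathbb Z}A_n(\varepsilon/z)^n$. With Hilbert--Schmidt norms, unitarity and (\ref{flux}) give
\[
\sum\|A_n\|^2=k,\qquad \sum n\|A_n\|^2=\deg\Theta .
\]
Let $\Theta_-$ be the sum of the terms with $n\ge g$, and $\Theta_+$ the sum of the others. Fix a smooth $\varphi$, supported in $|z|<1$ and equal to $1$ on $|z|\le\frac12$.

Then $\Theta-\varphi\Theta_-$, continued by $\Theta_+$ over $|z|\le\varepsilon$, is a matrix of smooth sections of $\chi^{-1}((g-1)o)$ on $\widehat S$. Its $\bar\partial$ is $-\Theta_-\bar\partial\varphi=O(\varepsilon^g)$. On this bundle $\bar\partial$ is elliptic and injective, so the sections themselves have $L^2$ norm $O(\varepsilon^g)$. Integrating $\|z^{g-1}\Theta_+\|^2$ over $|z|<\frac12$, we get
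\[
\|A_n\|^2\le C(g-n)(2\varepsilon)^{2(g-n)}\qquad(n<g),
\]
with $C$ independent of $\varepsilon$, $n$ and $\Theta$. Hence
\[
kg-\deg\Theta\le\sum_{n<g}(g-n)\|A_n\|^2=O(\varepsilon^2).
\]
The left side is an integer, so it is not positive when $\varepsilon$ is small. For the last assertion, consider scalar matrices. \ep

Fix such an $\varepsilon$. Holonomy identifies
\[
B=U(k)^{2g},\qquad \dim B=2kd,
\]
with the set of flat bundles of rank $k$ on $\widehat S\setminus\{o\}$ having a flat unitary frame along the segment $0<z\le1$.

For $F\in B$, let $Q_e(\rho,F)$ be the set of subsheaves $M\subset\cO(F)$ of colength $e$ on $S_\rho$. We use the standard facts about Quot schemes of curves. The set $Q_e(\rho,F)$ is a complex manifold of dimension $ke$, with tangent spaces $\Hom(M,\cO(F)/M)$. The $M$ for which $\cO(F)/M$ is supported in a given compact subset of $S_\rho$ form a compact set. As $F$ is locally trivial, these manifolds form a smooth family in $(\rho,F)$.

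Each $M$ is a holomorphic bundle that agrees with $F$ near the boundary. By Theorem~\ref{donaldson}, it has a unique flat metric for which $M\to F$ is inner. So the pairs $(E,\Theta)$, with $E\in B$ and $\Theta:E\to F$ inner of degree $e$ on $S_\rho$, correspond bijectively to
\begin{equation}\label{param}
\big(\Theta\cO(E),\ \Theta(\rho)\big)\ \in\ Q_e(\rho,F)\times U(k).
\end{equation}

In these parameters, $E$ and the boundary values of $\Theta$ are smooth functions, jointly with $(\rho,F)$. Indeed, locally in the parameters the flatness equation is a smooth map between H\"older spaces of metrics and curvatures. Its derivative at a solution is the Laplacian of the flat connection, acting on Hermitian endomorphisms that vanish on the boundary. This is invertible, so the implicit function theorem applies.

Put $Q_e=Q_e(\varepsilon,\one^k)$, and let $\Hol:Q_e\to B$ send $M$ to the bundle $E$ corresponding to $(M,I)$. Let $\Sigma=\bigcup_{e<d}\Hol(Q_e)$. Inner maps into $\one^k$ can be multiplied on the left by constant unitaries. So $\Sigma$ is the set of all $E$ with $\delta(E,\one^k)<d$ on $S_\varepsilon$.

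By Lemma~\ref{compact}, $\Sigma$ is closed, and $\Hol:Q_d\to B$ is proper over $B\setminus\Sigma$. Moreover $\Sigma$ is a smooth image of manifolds of dimension at most $\dim B-2$. So it has measure zero, and its complement is connected. Thus $\Hol$ has a well-defined degree over $B\setminus\Sigma$.

\begin{lemma}\label{degree}
This degree is $\pm1$.
\end{lemma}

\bp For $k=1$ we follow Gabard \cite{gab}. Here $Q_e=\Sym^e(S_\varepsilon)$, and $\Hol(a_1+\dots+a_e)=\prod\Hol(a_i)$. The components of $\Hol(a)\in U(1)^{2g}$ are the exponentiated periods of the conjugate of the Green's function with pole at $a$. They tend to $1$ as $a$ tends to the boundary. So $\Hol$ extends continuously to $\Sym^g(S^+)$, where $S^+$ is the closed surface obtained by collapsing $\partial S_\varepsilon$ to a point. The added points are mapped into $\Sigma$.

The period along a loop jumps by $\pm2\pi$ whenever $a$ crosses that loop. As the intersection form is unimodular, $S^+\to U(1)^{2g}$ induces an isomorphism on $H_1$. Up to an automorphism of the torus, it is therefore homotopic to an Abel--Jacobi map. By Jacobi's inversion theorem, the induced map on $\Sym^g(S^+)$ has degree $\pm1$.

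For general $k$, let $T\subset U(k)$ be the diagonal torus, with weights $t_1,\dots,t_k$. It acts on $Q_d$, it acts on $B$ by conjugation, and $\Hol$ is equivariant. The point $y=\chi^{\oplus k}$ is fixed, and $y\notin\Sigma$ by Lemma~\ref{gap}. Let $\tau$ be an equivariant Thom form of $y$, supported in a small neighborhood of $y$. Then $\Hol^*\tau$ has compact support, and the localization formula \cite{ab} gives
\[
\deg\Hol=\int_{Q_d}\Hol^*\tau=\sum_C\int_C\frac{\Hol^*\tau}{e_T(N_C)} .
\]
Here $C$ runs over the components of the fixed set, and $e_T(N_C)$ is the equivariant Euler class of the normal bundle.

The fixed subsheaves are the sums $\bigoplus\cO(-D_i)$. So the components are $\prod_i\Sym^{d_i}(S_\varepsilon)$ with $\sum d_i=kg$, and each is mapped to the fixed set $B^T=(U(1)^{2g})^k$ by the product of the rank one maps. By Lemma~\ref{gap}, only the component $C$ with all $d_i=g$ meets $\Hol^{-1}(y)$. We shrink the support of $\tau$ so that the others contribute nothing.

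The restriction of $\tau$ to $B^T$ is a top degree form of integral one, multiplied by the Euler class of the normal space to $B^T$. That class is
\[
\pm\prod_{i<j}(t_i-t_j)^{2g}.
\]
The normal space to $C$ is $\bigoplus_{i\ne j}\Hom(\cO(-D_i),\cO_{D_j})$, so $e_T(N_C)$ restricts at each point to $\prod_{i\ne j}(t_j-t_i)^g$. Since $\dim C=\dim B^T$, only this part of $e_T(N_C)$ matters. The two products agree up to sign. Hence $\deg\Hol$ is, up to sign, the $k$-th power of the degree in rank one. \ep

\noindent{\sc Proof of Theorem~\ref{onehole}:}
If $F$ is a sum of line bundles, frame it so that its holonomy is diagonal, and let $G=T$. Otherwise $k\ge2$ is a power of a prime $p$, and we let $G$ be the center of $U(k)$. Put $Y=G\backslash U(k)$.

{\em Step 1.} We claim that, over a suitable field, there are classes $y_i\in H^{n_i}(Y)$, $1\le i\le m$, such that
\begin{equation}\label{classes}
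1\le n_i\le2k-2,\qquad \sum n_i=\dim Y,\qquad y_1\cdots y_m\ne0 .
\end{equation}
If $G=T$, then $Y$ is the flag manifold, whose rational cohomology is generated in degree $2$. (When $k=1$ it is a point, and $m=0$.)

In the other case $Y=PU(k)$, and we use coefficients in $\mathbb F_p$. In the fibration $U(k)\to PU(k)\to BU(1)$, the generator of $H^*(U(k))$ of degree $2i-1$ transgresses to $\binom ki\zeta^i$, where $\zeta$ has degree $2$. As $k$ is a power of $p$, this vanishes for $i<k$. So $H^*(Y)$ is generated by $\zeta$ and by classes of degrees $1,3,\dots,2k-3$ (cf.\ \cite{bb}). The claim follows.

Let $C_i$ be the skeleton of codimension $n_i$ in a smooth triangulation of $Y$. Its complement retracts onto a complex of dimension $n_i-1$, so $y_i$ lifts to $H^{n_i}(Y,Y\setminus C_i)$. The same is true with $C_i$ replaced by any right translate $C_iu$, $u\in U(k)$, since translations are homotopic to the identity.

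{\em Step 2.} Choose a smooth path $F_t$ in $B$, $0\le t\le1$, from $\one^k$ to $F$, whose holonomy commutes with $G$. Let $\rho(t)$ run linearly from $\varepsilon$ to $1$. Consider the triples $(t,E,\Theta)$, where $E\in B$ and $\Theta:E\to F_t$ is inner of degree $e$ on $S_{\rho(t)}$. The connected group $G$ acts freely on them by left multiplication of $\Theta$. By (\ref{param}), the quotient $N_e$ is an oriented manifold with boundary, and
\[
\dim N_e=1+2ke+\dim Y .
\]
Let $\pi:N_e\to B$ record $E$.

Choose distinct $\theta_1,\dots,\theta_m\in(0,2\pi)$, and put $\xi_i=\rho(t)e^{i\theta_i}$. Continue the frames along the boundary arc from $\rho(t)$ to $\xi_i$. Then $\Theta\mapsto G\,\Theta(\xi_i)$ defines smooth maps $\ev_i:N_e\to Y$.

Almost every $(E,u_1,\dots,u_m)\in B\times U(k)^m$ has the following properties.
\begin{itemize}
\item[(a)] $E\notin\Sigma$, and $E$ is a regular value of $\pi$ on $N_d$ and on $\partial N_d$.
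\item[(b)] If $e<d$ and $I\subset\{1,\dots,m\}$ has $|I|\le d-e$, then no $x\in N_e$ satisfies both $\pi(x)=E$ and $\ev_i(x)\in C_iu_i$ for all $i\notin I$.
\end{itemize}
Property (a) follows from Sard's theorem. For (b), the points $(x,u_1,\dots,u_m)$ with $\ev_i(x)\in C_iu_i$ for all $i\notin I$ form a finite union of manifolds. By (\ref{classes}), their dimension minus that of $B\times U(k)^m$ is at most
\[
1-2k(d-e)+\sum_{i\in I}n_i\ \le\ 1-2(d-e)\ <\ 0 .
\]
So their image in $B\times U(k)^m$ has measure zero.

{\em Step 3.} Fix such a point. Then $\Gamma=\pi^{-1}(E)\subset N_d$ is an oriented manifold of dimension $\dim Y+1$. Its boundary consists of the parts $\Gamma_0$ and $\Gamma_1$ over $t=0$ and $t=1$. We claim that
\[
\Gamma'=\{x\in\Gamma:\ev_i(x)\in C_iu_i\text{ for all }i\}
\]
is compact.

Apply Lemma~\ref{compact} to a sequence in $\Gamma'$. If $\Delta$ is empty, the zeros stay away from the boundary, so a subsequence converges in $N_d$, and hence in $\Gamma'$. Otherwise the limit has degree $e\le d-|\Delta|<d$. It still satisfies the $i$-th condition whenever $\xi_i\notin\Delta$. As the $\xi_i$ are distinct, $I=\{i:\xi_i\in\Delta\}$ has at most $d-e$ elements. This contradicts (b), and proves the claim.

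The product of the pull-backs of the lifted classes $y_i$ lies in $H^{\dim Y}(\Gamma,\Gamma\setminus\Gamma')$. It therefore defines a compactly supported class $\alpha$ on $\Gamma$, and $\langle\alpha,[\partial\Gamma]\rangle=0$.

Now $F_0$ is trivial. So $\Gamma_0$ consists of one copy $G\backslash(U(k)\Theta)$ of $Y$ for each point of $\Hol^{-1}(E)\subset Q_d$. Up to a common sign, each copy is oriented by the local degree of $\Hol$. On each copy, every $\ev_i$ is a right translation. By Lemma~\ref{degree},
\[
\langle\alpha,[\Gamma_0]\rangle=\pm\langle y_1\cdots y_m,[Y]\rangle\ne0 .
\]
Therefore $\Gamma_1$ is not empty. We have shown that $\delta(E,F)\le d$ on $S$ for almost every $E$. By Lemma~\ref{compact}, this holds for every $E$. \ep

\section{The least codimension}

\begin{theorem}\label{bound}
Let $S$ have genus $g$ and $r$ boundary components, and let $E,F$ be flat bundles of rank $k$ on $S$. Then $\delta(E,F)\le k(g+r-1)$ if $k$ is a prime power, or if one of $E,F$ is a direct sum of flat line bundles, or if $g=0$. In all cases,
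\[
\delta(E,F)\le\min\{k(2g+r-1),\ k^*(g+r-1)\}.
\]
\end{theorem}

To pass from $k^*$ to $k$ we use the feedback construction of linear systems theory.

\begin{lemma}\label{feedback}
$\delta(E,F)\le\delta(E\oplus\one,F\oplus\one)$.
\end{lemma}

\bp Let $\Theta=(\Theta_{ij})$ be an inner map from $E\oplus\one$ to $F\oplus\one$, written as a $2$-by-$2$ block matrix. If $\Theta_{22}$ is a unimodular constant, then $\Theta$ is block diagonal, and $\Theta_{11}$ is inner of the same degree.

Otherwise $|\Theta_{22}|<1$ on $S$. Put
\[
\Psi=\Theta_{11}+\Theta_{12}(1-\Theta_{22})^{-1}\Theta_{21}.
\]
If $y=(1-\Theta_{22})^{-1}\Theta_{21}x$, then $\Theta(x,y)=(\Psi x,y)$. So $\Psi$ is holomorphic on $S$, meromorphic near $\overline S$, and unitary on $\partial S$ off a finite set. Hence it is inner. By Schur's determinant formula,
\[
(\Theta_{22}-1)\det\Psi=\det\Theta-\det\Theta_{11}.
\]
On $\partial S$ we have $|\det\Theta_{11}|\le1=|\det\Theta|$. By Rouch\'e's theorem, $\det\Theta-\lambda\det\Theta_{11}$ has exactly $\deg\Theta$ zeros in $S$ for $0\le\lambda<1$. Let $\lambda\to1$ and apply Hurwitz's theorem to get $\deg\Psi\le\deg\Theta$. \ep

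\noindent{\sc Proof of Theorem~\ref{bound}:}
Theorem~\ref{extremal} gives the bound $k(2g+r-1)$, and with it the case $g=0$. Transposition gives $\delta(E,F)=\delta(F^*,E^*)$. So for the other two cases we may assume that $k$ is a prime power or that $F$ is a sum of line bundles.

Label the boundary components $\partial_0,\dots,\partial_{r-1}$. For $1\le j<r$ choose distinct points $a_j\in\partial_j$ and $a_j'\in\partial_0$, with upper half-disk coordinates $z_j,z_j'$ centered at them. For large $n$, remove the half-disks of radius $1/n$, and glue the resulting semicircles by $z_jz_j'=-1/n^2$. We obtain a surface $S_n$ with connected boundary and Euler characteristic $2-2g-r-(r-1)$. Its genus is therefore $g+r-1$.

Glue $E$ and $F$ by means of flat unitary frames on the half-disks, respecting the splitting of $F$ if there is one. Theorem~\ref{onehole} gives inner maps on $S_n$ of degree at most $k(g+r-1)$. Apply Lemma~\ref{compact}, with $\Pi$ the set of the points $a_j,a_j'$, to get such a map on $S$.

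For arbitrary $k$, add $\one^{k^*-k}$ to both bundles and use Lemma~\ref{feedback} repeatedly. \ep

\begin{theorem}\label{sharp}
For all $k\ge1$, $g\ge0$ and $r\ge1$, there are a surface $S$ of genus $g$ with $r$ boundary components, and a flat bundle $E$ of rank $k$ on it, such that
\[
\delta(E,\one^k)=k(g+r-1).
\]
If $r=1$ or $g=0$, such an $E$ exists on every surface of that type.
\end{theorem}

\bp Only the lower bound is needed. Let $r=1$ and $g\ge1$. The bundles $E$ with $\delta(E,\one^k)<kg$ form the image in $B$ of the manifolds $Q_e(1,\one^k)$ with $e<kg$. This image has measure zero.

Next suppose that $E=L^{\oplus k}$ for a flat line bundle $L$. Suppose that the holonomy of $L$ is such that maps $L\to\one$ are multiplied by $e^{-2\pi i\eta}$ on being continued once around $\partial_j$, where $0<\eta<1$. If $\Theta:E\to\one^k$ is inner, then along $\partial_j$ the analytic path of unitaries $\Theta(0)^{-1}\Theta(s)$ runs from $I$ to $e^{-2\pi i\eta}I$. Since $\Lambda_\Theta\ge0$, the arguments of its eigenvalues are non-decreasing. So each increases by at least $2\pi(1-\eta)$, and
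\begin{equation}\label{wind}
\frac1{2\pi}\int_{\partial_j}\tr\Lambda_\Theta\,ds\ \ge\ k(1-\eta).
\end{equation}
The holonomies around $\partial_1,\dots,\partial_{r-1}$ can be prescribed freely. Taking $\eta$ small in (\ref{wind}) proves the theorem when $g=0$.

For $g\ge1$, take $S_\varepsilon$ and $\chi$ from Lemma~\ref{gap}, and write $\partial_0=\partial S_\varepsilon$. Form $S_n$ by removing disks of radius $1/n$ about $r-1$ fixed points of $S_\varepsilon$. Let $L_n$ have the holonomy of $\chi$ on the $2g$ handle loops, and the holonomy above, with $\eta=1/n$, on the new boundary circles.

Suppose that for infinitely many $n$ there were an inner map $\Theta_n:L_n^{\oplus k}\to\one^k$ of degree at most $k(g+r-1)-1$. By (\ref{flux}) and (\ref{wind}),
\[
\frac1{2\pi}\int_{\partial_0}\tr\Lambda_{\Theta_n}\,ds\ \le\ kg-1+\frac{k(r-1)}n .
\]
Lemma~\ref{compact} and Fatou's lemma would then give an inner map $\chi^{\oplus k}\to\one^k$ on $S_\varepsilon$ of degree at most $kg-1$. This contradicts Lemma~\ref{gap}. \ep

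Together with Lemma~\ref{intertwine} and Proposition~\ref{model}, these results give a quantitative form of Theorem~\ref{main}.

\begin{cor}
Let $q$ be irreducible and inner toral, with $Z_q\cap\D^2$ non-singular, and let its surface have genus $g$ and $r$ boundary components. Let $k$ be $1$ or a prime power. If $V,V'$ are pure isopairs of finite multiplicity with characteristic polynomial $q^k$, then $V$ is unitarily equivalent to the restriction of $V'$ to an invariant subspace of codimension at most $k(g+r-1)$. If $g=0$ or $r=1$, no smaller bound is valid.
\end{cor}

\section{Open cases}\label{secq}

The classification is complete for finite multiplicity, but one case of the optimal bound is not settled.

\begin{question}
Is $\delta(E,F)\le k(g+r-1)$ when $g\ge1$, $k$ is not a prime power, and neither bundle is a direct sum of line bundles?
\end{question}

The first case is $k=6$, where we get $\min\{6(2g+r-1),\,7(g+r-1)\}$. For such $k$, the cohomology of $PU(k)$ over any field has a generator of degree $2k-1$. So (\ref{classes}) is not available, and zeros can escape to the boundary in one-parameter families.

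Our methods use finite rank throughout.

\begin{question}
What are complete invariants for near unitary equivalence of pure algebraic isopairs of infinite multiplicity?
\end{question}

\end{document}
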